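\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Del}{\mathsf{Del}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Phase transition in the Delaunay Widom--Rowlinson model]
{A short proof of the phase transition in the Delaunay Widom--Rowlinson model}
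\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adams and Eyers that the $q$-type
Widom--Rowlinson model on the planar Delaunay graph has at least $q$ Gibbs
measures when the activity and the potential parameter are large. The
geometric input is that a cheapest path, for a suitable quadratic cost,
consists of Delaunay edges. It follows that the points in a square of side
$r$, however many there are, can be connected by nearby Delaunay edges whose
lengths have fourth powers summing to $O(r^4)$. Union bounds and a Peierls
argument then break the symmetry between the types. The proof gives a stronger
statement: the potential parameter need not grow with the activity, and may be
any positive number.
\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Introduction}
The model of Widom and Rowlinson \cite{WR70}, in which only particles of
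different types repel each other, is one of the few continuum systems where
coexistence of phases can be proved. Ruelle \cite{Rue71} did so for hard-core
repulsion, and Lebowitz and Lieb \cite{LL72} for a soft core. Random-cluster
proofs are due to Chayes, Chayes and Koteck\'y \cite{CCK95} and to Georgii and
H\"aggstr\"om \cite{GH96}. Versions in which the repulsion acts between
Delaunay neighbours were treated in \cite{BBD04,AE16,AH21}, with the help of a
hard-core background potential that limits the number of particles in a
bounded region.

Adams and Eyers \cite{AE19} proved a phase transition without any background
potential. In their model a Delaunay edge of length $\ell$ between unlike
particles has energy
\begin{equation}\label{potential}
\phi_\beta(\ell)=\log\Big(1+\frac{\beta}{\ell^4}\Big)\one\{\ell\le R\},
\qquad \beta,R>0.
\end{equation}
Their proof, the only one we know of, rests on a bound for the expected number
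of clusters adjacent to an inserted particle. That bound comes from a
classification of the ``kinks'' in the chain of its neighbours and from an
inequality between circular arcs. It is followed by upper and lower bounds on
Papangelou intensities, a tail estimate for the number of particles in a cell,
a comparison with mixed site-bond percolation, and the existence theory of
Dereudre, Drouilhet and Georgii \cite{DDG12}.

In this paper we reprove their theorem. We keep the general plan of
\cite{GH96,AE19}: use the random-cluster representation, bound the Papangelou
intensity from below, and coarse grain. From \cite{AE19} we also take the idea
of comparing the graphs before and after an insertion through their common
edges. The geometry is replaced by one elementary estimate,
Theorem~\ref{T:connect}. It yields the lower bound on the Papangelou
intensity, and it also shows that all particles in a small square are likely
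to have the same type, whatever their number. Hence we need no upper bound on
the intensity, no control of particle numbers, and no auxiliary percolation
model. The infinite-volume measures are constructed directly, and no result of
\cite{AE19} or \cite{DDG12} is assumed.

\subsection{Remarks on Delaunay tessellations}
If $\xi$ lies in the disc with diameter $uv$, then
$|u-\xi|^2+|\xi-v|^2\le|u-v|^2$. A path that minimises the sum of its squared
step lengths therefore uses only steps with empty diametral discs. This is the
well-known power-spanner property of the Gabriel graph, see Li, Wan and Wang
\cite{LWW01}. We need in addition that the path stays near its endpoints. To
achieve this we run the same argument with a cost that blows up on a circle,
which amounts to taking diametral discs in the hyperbolic plane. The resulting
Lemma~\ref{L:path} could also be deduced, with other constants, from the
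spanner theorem of Dobkin, Friedman and Supowit \cite{DFS90}, but the direct
proof takes only a few lines. We pass from two points to many by dyadic
subdivision, a standard device in Euclidean optimisation problems
\cite{Ste97}.

\subsection{Setup}
Fix an integer $q\ge2$. Let $\Omega$ be the set of locally finite subsets of
$\R^2$, and $\bO$ the set of marked configurations $\bo=(\om,\sigma)$ with
$\om\in\Omega$ and $\sigma\colon\om\to\{1,\dots,q\}$. Both spaces carry the
$\sigma$-algebras generated by the counting variables. We write
$\Delta\Subset\R^2$ for a bounded Borel set, $|\Delta|$ for its area,
$\bo_\Delta$ for the restriction of $\bo$, and $\Fcal_\Delta$ for the events
determined by $\bo_\Delta$. A function is \emph{local} if it is
$\Fcal_\Delta$-measurable for some $\Delta\Subset\R^2$. The shift by $-a$ is
$\vartheta_a$, and $B(x,r)$ is an open disc. All squares are half-open and
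parallel to the axes.

Let $\Pi$ be the Poisson process of intensity $z>0$. Let $\bPi$ be the
superposition of $q$ independent copies, one for each mark, and $\bPi_\Delta$
its restriction to $\Delta$. Thus $z$ is the activity of each type. Using the
total activity instead would only multiply the threshold $z_0$ below by $q$.

A set $\eta\subset\om$ of two (three) points is a \emph{Delaunay edge}
(\emph{triangle}) if some closed disc $B$ satisfies
$B\cap\om=\eta\subset\partial B$. We write $\Del_2(\om)$ for the set of
Delaunay edges and $|e|$ for the length of an edge $e$. For $\Pi$-almost every
$\om$, the Delaunay edges are exactly the sides of the Delaunay triangles, and
each is a side of exactly two of them \cite{M94}. Let $\Del_{2,\Delta}(\om)$
be the set of sides of those Delaunay triangles whose closed circumdisc meets
$\Delta$.\footnote{The formula in the arXiv version of \cite{AE19} has the
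circumcircle here. We read it as the closed disc, as in \cite{AH21}, since a
triangle is also destroyed by a point inside its circumcircle.}
The Hamiltonian in $\Delta\Subset\R^2$ is
\begin{equation}\label{Hamiltonian}
H_\Delta(\bo)=\sum_{\{x,y\}\in\Del_{2,\Delta}(\om)}
\phi_\beta(|x-y|)\,\one\{\sigma(x)\ne\sigma(y)\},
\end{equation}
and the Gibbs distribution with boundary condition $\bo$ is given by
\[
\gamma_\Delta f(\bo)=\frac1{Z_\Delta(\bo)}\int
f(\bzeta\cup\bo_{\Delta^c})\,
\ex^{-H_\Delta(\bzeta\cup\bo_{\Delta^c})}\,\bPi_\Delta(\dd\bzeta).
\]
The normalisation $Z_\Delta(\bo)$ is at most $1$. We call $\bo$
\emph{admissible} for $\Delta$ if $Z_\Delta(\bo)>0$.

\begin{definition}
A probability measure $P$ on $\bO$ is a Gibbs measure if, for every
$\Delta\Subset\R^2$, it is concentrated on admissible configurations and
$P(f)=P(\gamma_\Delta f)$ for all bounded measurable $f$.
\end{definition}

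\subsection{Results and remarks}

\begin{theorem}[\textbf{Phase transition}]\label{T:main}
For all $q\ge2$, $R>0$ and $\beta_0>0$ there is $z_0=z_0(q,R,\beta_0)$ such
that, whenever $z\ge z_0$ and $\beta\ge\beta_0$, the model has at least $q$
distinct translation-invariant Gibbs measures.
\end{theorem}

\begin{remark}[\textbf{Range of parameters}]
The main theorem of \cite{AE19} gives $q$ Gibbs measures for sufficiently
large $z$ and for $\beta\ge q$ exceeding a threshold that depends on $q$, $R$
and $z$. It is contained in the case $\beta_0=q$ of Theorem~\ref{T:main}.
\hfill$\diamond$
\end{remark}

\begin{remark}[\textbf{Other exponents}]
The theorem remains true when $\ell^4$ in \eqref{potential} is replaced by
$\ell^p$ with $p>2$; the range $p>3$ is noted in \cite{AE19}. Indeed, since
$\sum|e|^p\le(\sum|e|^2)^{p/2}$, the sum \eqref{dyadic} becomes
$\sum_{j\ge0}4^{j+1}(2^{1-j}r)^p=c_pr^p$ with $c_p<\infty$. In
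\eqref{choice} one replaces $86$ by $c_p$ and fourth powers by $p$-th powers,
and the conditions still hold for small $s$. The rest of the proof is the
same.
\hfill$\diamond$
\end{remark}

Section~\ref{S:cluster} breaks the symmetry in finite volume, using a
geometric estimate that is proved in Section~\ref{S:geometry}. In
Section~\ref{S:proofs} we pass to infinite volume and complete the proof of
Theorem~\ref{T:main}.

\section{The random cluster method}\label{S:cluster}
Section~\ref{S:measure} introduces the finite-volume measures and states the
geometric estimate. Section~\ref{S:percolation} contains the Peierls argument.

\subsection{Finite-volume measures and random clusters}\label{S:measure}
For $\La\Subset\R^2$, let $\bPi^\La$ be obtained from $\bPi$ by deleting all
particles outside $\La$ whose mark is not $1$. Let $H$ be the sum
\eqref{Hamiltonian} taken over all of $\Del_2(\om)$. Under $\bPi^\La$ it is
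finite, because a contributing edge has length at most $R$ and an endpoint in
$\La$. Put
\[
\mu_\La(\dd\bo)=\frac{\ex^{-H(\bo)}\,\bPi^\La(\dd\bo)}{\bPi^\La(\ex^{-H})}.
\]
The particles outside $\La$ are left random so that our estimates hold
everywhere in the plane, with no special treatment of the boundary. We have
$H\ge0$, and $H=0$ when all marks equal $1$, which has probability
$\ex^{-(q-1)z|\La|}$. Hence
\begin{equation}\label{density}
\mu_\La\le\ex^{qz|\La|}\,\bPi^\La .
\end{equation}

Fix $\La$. Let $\om\in\Omega$, and let $G$ be any set of edges of length at
most $R$ between points of $\om$. For $e\in G$ put
$w_e=\ex^{-\phi_\beta(|e|)}\le|e|^4/\beta$, and define the Potts partition
function
\begin{equation}\label{Potts}
h(\om,G)=\sum_{\sigma}\ \prod_{e=\{x,y\}\in G\colon\sigma(x)\ne\sigma(y)}w_e,
\end{equation}
where $\sigma$ runs over the finitely many markings of $\om$ that equal $1$
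outside $\La$. It decreases when edges are added to $G$. Let $G(\om)$ be the
set of Delaunay edges of length at most $R$, and $h(\om)=h(\om,G(\om))$. Under
$\mu_\La$ the law of the positions is proportional to $h(\om)\Pi(\dd\om)$.
Given the positions, the marks have the Potts distribution on $G(\om)$, whose
weights are the summands in \eqref{Potts}.

We recall the Edwards--Sokal coupling $\P_{\om,G}$ \cite{ES88}. Let $G_\La$ be
the finite set of edges in $G$ with an endpoint in $\La$. All other edges of
$G$ are declared open. The marking $\sigma$ and the set $E\subset G_\La$ of
remaining open edges are chosen with probability proportional to
\[
\one\{\sigma\text{ is constant on each }e\in E\}
\prod_{e\in E}(1-w_e)\prod_{e\in G_\La\setminus E}w_e .
\]
Summing over $E$ shows that $\sigma$ has the Potts distribution on $G$. The
connected components of $\om$ with respect to the open edges are called
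\emph{clusters}.

\begin{lemma}\label{L:FK}
The following hold under $\P_{\om,G}$.
\begin{enumerate}
\item[(a)] Marks are constant on clusters. Given $E$, the clusters contained
in $\La$ have independent uniform marks, and the others have mark $1$.
\item[(b)] The edges of a finite set $F\subset G$ are all closed with
probability at most $\prod_{e\in F}(q|e|^4/\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from the weights. Summing over $\sigma$ replaces the
indicator by $q^{k(E)}$, where $k(E)$ counts the clusters contained in $\La$.
Closing an edge raises $k$ by at most one. So, given the states of all other
edges, $e\in G_\La$ is closed with probability at most
$qw_e/(1-w_e+qw_e)\le qw_e$. This gives (b).
\end{proof}

By (b), a set of edges is likely to be entirely open if the fourth powers of
their lengths have a small sum. The next result, proved in
Section~\ref{S:geometry}, supplies such sets.

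\begin{theorem}[\textbf{Connecting the points of a square}]\label{T:connect}
Let $\om\in\Omega$, and let $X\subset\om$ lie in a square of side $r$. There
is a finite set $T\subset\Del_2(\om)$ such that
\begin{enumerate}
\item[(i)] any two points of $X$ are joined by a path in $T$;
\item[(ii)] each edge of $T$ has length at most $2r$, and its endpoints are at
distance less than $2r$ from $X$;
\item[(iii)] $\sum_{e\in T}|e|^4\le86\,r^4$.
\end{enumerate}
\end{theorem}

\subsection{Percolation of good cells}\label{S:percolation}
Let $\eps=\frac12\,64^{-225}$. For $s>0$ put $L=8s$ and $K=9R^2/s^2$. Fix
$s=s(q,R,\beta_0)$ so small that
\begin{equation}\label{choice}
6L\le R,\qquad \frac{86\,qKs^4}{\beta_0}\le\frac12,\qquad
\frac{86\,q(3L)^4}{\beta_0}\le\eps,
\end{equation}
and set $z_0=8q^K/(\eps L^2)$. From now on $z\ge z_0$ and $\beta\ge\beta_0$.
For $i\in\Z^2$ define the \emph{cell} $\Delta_i$ and the \emph{block} $Q_i$ of
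nine cells around it by
\[
\Delta_i=L\big(i+[-\tfrac12,\tfrac12)^2\big),\qquad
Q_i=L\big(i+[-\tfrac32,\tfrac32)^2\big).
\]
Let $A_t$ be the event that $\Delta_0$ contains at least one particle and that
all its particles have mark $t$.

\begin{proposition}\label{P:order}
For every $\La\Subset\R^2$ we have $\mu_\La(A_1)\ge3/4$.
\end{proposition}

The proof takes three steps.

\medskip
\noindent\textbf{Step 1: Empty squares.}
To show that holes are unlikely, it suffices to insert a particle well inside
a hole.

\begin{lemma}\label{L:insert}
If $x\in\R^2$ is at distance at least $2s$ from $\om\in\Omega$, then
\[
h(\om\cup\{x\})\ge\tfrac12\,q^{-K}h(\om).
\]
\end{lemma}

\begin{proof}
Let $G$ consist of the edges of $G(\om\cup\{x\})$ that do not contain $x$.
Removing $x$ keeps empty discs empty, so $G\subset G(\om)$ and
$h(\om,G)\ge h(\om)$. Let $U$ be the set of points of $\om$ at distance at
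most $R$ from $x$. If $x$ and all points of $U$ have mark $1$, then the edges
at $x$ carry no energy. Therefore
\begin{equation}\label{insert}
h(\om\cup\{x\})\ge h(\om,G)\,\P_{\om,G}(\sigma=1\text{ on }U)
\ge h(\om)\,\P_{\om,G}(\sigma=1\text{ on }U).
\end{equation}
Split $U$ into at most $(2R/s+1)^2\le K$ parts, each lying in a square of side
$s$. Apply Theorem~\ref{T:connect} to each part, in the configuration
$\om\cup\{x\}$. By (ii), the edges obtained have length at most $2s\le R$ and
do not contain $x$, so they belong to $G$. By (iii), Lemma~\ref{L:FK}(b) and a
union bound, they are all open with probability at least
$1-86qKs^4/\beta\ge1/2$. In that case $U$ meets at most $K$ clusters. By
Lemma~\ref{L:FK}(a), the probability in \eqref{insert} is thus at least
$\frac12q^{-K}$.
\end{proof}

\begin{lemma}\label{L:empty}
For every $\La\Subset\R^2$ and every square $\Delta$ of side $r\ge L$,
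\[
\mu_\La\big(\om\cap\Delta=\emptyset\,\big|\,\om\setminus\Delta\big)
\le\eps\,(L/r)^2\qquad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
Condition on the positions $\om'=\om\setminus\Delta$. The probability of
exactly one particle in $\Delta$, divided by the probability of none, is
\[
z\int_\Delta\frac{h(\om'\cup\{x\})}{h(\om')}\,\dd x
\ \ge\ z\cdot\frac{r^2}{4}\cdot\frac{q^{-K}}{2}\ \ge\ \frac{r^2}{\eps L^2}.
\]
Here we applied Lemma~\ref{L:insert} on the concentric square of side $r/2$,
whose points are at distance at least $r/4\ge2s$ from $\om'$.
\end{proof}

\noindent\textbf{Step 2: Bad sites.}
Call a block \emph{mixed} if it contains two particles with different marks.
A site $i\in\Z^2$ is \emph{bad} if $\Delta_i$ is empty or $Q_i$ is mixed, and
\emph{good} otherwise. We claim that, for every finite $S\subset\Z^2$,
\begin{equation}\label{bad}
\mu_\La(\text{all sites of $S$ are bad})\le64^{-\#S}.
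\end{equation}
Choose $J\subset S$ within one coset of $15\Z^2$ such that $\#J\ge\#S/225$.
Given $\om$, let $T_i$ be the edge set that Theorem~\ref{T:connect} provides
for $X=\om\cap Q_i$ and $r=3L$. Its edges have length at most $6L\le R$, so
$T_i\subset G(\om)$. They lie in the open square of side $15L$ centred at
$Li$, so the sets $T_i$, $i\in J$, are disjoint. If $Q_i$ is mixed, then $T_i$
contains a closed edge. Summing Lemma~\ref{L:FK}(b) over the choices of one
edge from each $T_i$, we find for $I\subset J$ that
\[
\mu_\La(Q_i\text{ is mixed for all }i\in I\mid\om)
\le\prod_{i\in I}\sum_{e\in T_i}\frac{q|e|^4}{\beta}\le\eps^{\#I},
\]
by \eqref{choice}. The event that all cells $\Delta_i$ with
$i\in J\setminus I$ are empty depends only on $\om$. By repeated use of
Lemma~\ref{L:empty}, its probability is at most $\eps^{\#(J\setminus I)}$.
Summing over $I\subset J$ bounds the left side of \eqref{bad} by
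$(2\eps)^{\#J}\le64^{-\#S}$.

\medskip
\noindent\textbf{Step 3: End of the proof of Proposition~\ref{P:order}.}
Suppose that $0$ starts an infinite self-avoiding nearest-neighbour path of
good sites. Two consecutive cells along it are both occupied and lie in a
common block that is not mixed. So all particles in the cells of the path have
the same mark. The path eventually leaves $\La$, hence this mark is $1$ and
$A_1$ occurs.

If there is no such path, planar duality \cite[Chapter~2]{Kes82} says that $0$
is bad or is surrounded by a circuit of distinct bad sites, where diagonal
steps are allowed. Regard $\{0\}$ as a circuit with one site. Any other such
circuit with $n$ sites contains one of $(1,0),\dots,(n,0)$, so there are at
most $n8^n$ possibilities. By \eqref{bad},
\[
\mu_\La(A_1^c)\le\sum_{n\ge1}n\,8^n\,64^{-n}=\frac8{49}<\frac14 .
\]
This proves Proposition~\ref{P:order}.\qed

\section{Connecting points by Delaunay edges}\label{S:geometry}
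We first join two points, and then obtain Theorem~\ref{T:connect} by summing
over dyadic scales. No assumption of general position is needed.

\subsection{Cheapest paths}

\begin{lemma}\label{L:path}
Any two distinct points $x,y$ of $\om\in\Omega$ are joined by a path of
Delaunay edges which lies in $D=B(x,\sqrt2\,|x-y|)$ and satisfies
$\sum_e|e|^2\le2|x-y|^2$.
\end{lemma}

\begin{proof}
Put
\[
g(\xi)=1-\frac{|\xi-x|^2}{2|x-y|^2}\quad(\xi\in\R^2),\qquad
c(u,v)=\frac{|u-v|^2}{g(u)g(v)}\quad(u,v\in D).
\]
Then $0<g\le1$ on $D$, and $g\le0$ outside $D$. Consider walks from $x$ to $y$
in the complete graph on the finite set $\om\cap D$, where a step from $u$ to
$v\ne u$ costs $c(u,v)>0$. Walks of least total cost are self-avoiding. Among
them choose one with the most steps. Since $|u-v|^2\le c(u,v)$, it satisfies
\[
\sum_e|e|^2\le c(x,y)=2|x-y|^2 .
\]

It remains to show that each of its steps $\{u,v\}$ is a Delaunay edge. The
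function
\[
\psi(\xi)=\frac{|\xi-u|^2}{g(u)}+\frac{|\xi-v|^2}{g(v)}-c(u,v)\,g(\xi)
\]
is a positive multiple of $|\xi|^2$ plus an affine function, and it vanishes
at $u$ and $v$. Hence $B=\{\psi\le0\}$ is a closed disc with $u$ and $v$ on
its boundary. Outside $D$ we have $\psi>0$, so $B\subset D$. For $\xi\in D$,
\[
\psi(\xi)=g(\xi)\big(c(u,\xi)+c(\xi,v)-c(u,v)\big).
\]
If $B$ contained a third point $\xi\in\om$, then inserting $\xi$ between $u$
and $v$ would add a step without raising the cost. This contradicts the choice
of the walk. Thus $B\cap\om=\{u,v\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:connect}}
Subdivide the given square dyadically, so that generation $j\ge0$ consists of
$4^j$ squares of side $2^{-j}r$. In each dyadic square $Q$ that meets $X$,
choose a point $x_Q\in X\cap Q$. Whenever such a square $Q$ has a parent $Q'$
and $x_Q\ne x_{Q'}$, join these two points by the path of Lemma~\ref{L:path}.
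Let $T$ be the set of all edges used.

Each point of $X$ is the only point of $X$ in all sufficiently small dyadic
squares containing it. It is therefore chosen, and is connected through the
successive parents to the point chosen in generation $0$. This proves (i), and
shows that $T$ is finite.

If $Q'$ belongs to generation $j$, then $|x_Q-x_{Q'}|\le\sqrt2\,2^{-j}r$. The
path therefore lies in $B(x_Q,2r)$ and has $\sum_e|e|^2\le(2^{1-j}r)^2$. This
proves (ii). There are at most $4^{j+1}$ such paths for each $j$, and
$\sum|e|^4\le(\sum|e|^2)^2$ along each of them. Hence
\begin{equation}\label{dyadic}
\sum_{e\in T}|e|^4\le\sum_{j\ge0}4^{j+1}(2^{1-j}r)^4
=\frac{256}{3}\,r^4\le86\,r^4,
\end{equation}
which is (iii).\qed

\section{Proof of the main theorem}\label{S:proofs}
We construct a Gibbs measure from the measures $\mu_\La$, and then permute its
marks.

\subsection{Existence of a Gibbs measure}
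As in \cite{GH96,DDG12}, we average over translations to gain compactness and
then control the range of the interaction. Step~1 is an elementary form of the
entropy bound used there. In Step~2 the range is controlled by
Lemma~\ref{L:empty}.

Let $n$ and $k$ run through the powers of $2$. Put $C_n=[-n/2,n/2)^2$ and
\[
P_n=\frac1{n^2}\int_{C_n}\mu_{C_{2n}}\circ\vartheta_a^{-1}\,\dd a
=\frac1{n^2}\int_{C_n}\mu_{C_{2n}-a}\,\dd a .
\]
Thus $P_n$ is an average of measures $\mu_\La$ with $\La\supset C_n$.

\medskip
\noindent\textbf{Step 1: Compactness.}
Let $k\le n$, and let $A\in\Fcal_{C_k}$ satisfy $\bPi(A)\le\delta$, where
$0<\delta<1$. Partition $C_n$ into $m=(n/k)^2$ squares $C_k+a_j$. For
$b\in C_k$ put $N_b=\sum_{j=1}^m\one_A\circ\vartheta_{a_j+b}$. The summands
depend on disjoint squares inside $\La=C_{2n}$. Under $\bPi^\La$ they are
therefore independent, with mean at most $\delta$, and so
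$\bPi^\La(\delta^{-N_b})\le2^m$. Jensen's inequality, \eqref{density} and
$|\La|=4k^2m$ give
\[
\mu_\La(N_b)\log(1/\delta)\le\log\mu_\La(\delta^{-N_b})
\le m\,(4qzk^2+\log2).
\]
Since $P_n(A)$ is the average of $\mu_\La(N_b)/m$ over $b\in C_k$,
\[
P_n(A)\le\frac{4qzk^2+\log2}{\log(1/\delta)} .
\]
Hence, for each $k$, the restrictions of the $P_n$, $n\ge k$, to $\Fcal_{C_k}$
have uniformly integrable densities with respect to $\bPi$. A uniformly
integrable sequence has a weakly convergent subsequence in $L^1$
(Dunford--Pettis), and we choose a diagonal subsequence that works for all
$k$. The limits are consistent. By Kolmogorov's extension theorem they define
a probability measure $P$ on $\bO$ such that, along the subsequence,
\begin{equation}\label{limit}
P_n(f)\to P(f)\qquad\text{for every bounded local }f.
\end{equation}
This measure is translation invariant, because
$|C_n\triangle(C_n+a)|/n^2\to0$ for every $a\in\R^2$.

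\medskip
\noindent\textbf{Step 2: The Gibbs property.}
Fix $\Delta\Subset\R^2$ and let $\La\supset\Delta$. The law of the positions
under $\bPi^\La$ is absolutely continuous with respect to $\Pi$. So, almost
surely, $H-H_\Delta$ is the energy of the edges shared by two Delaunay
triangles whose closed circumdiscs avoid $\Delta$. These triangles and their
marks are determined by $\bo_{\Delta^c}$. Therefore $\gamma_\Delta$ is the
conditional distribution of $\mu_\La$ given $\bo_{\Delta^c}$. The same then
holds for $P_n$ once $C_n\supset\Delta$.

Take $\rho\ge2L$ with $\Delta\subset B(0,\rho)$, and tile the plane by a grid
of squares of side $\rho/2$. Let $S_\rho$ be the event that every grid square
contained in the annulus $\{2\rho\le|\xi|\le4\rho\}$ is occupied. This event
is local and depends only on $\bo_{\Delta^c}$. There are at most $256$ such
squares, so Lemma~\ref{L:empty} and \eqref{limit} give
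\begin{equation}\label{shield}
P(S_\rho^c)\le256\,\eps\,(2L/\rho)^2 .
\end{equation}

Suppose that a closed disc $B$ meets $\Delta$ and contains a point of norm
greater than $5\rho$. Its radius exceeds $2\rho$. The centres of the closed
discs of radius $\rho$ contained in $B$ form a convex set, which has a point
of norm less than $2\rho$ and a point of norm greater than $4\rho$. So one
such centre has norm $3\rho$. The grid square containing it has diameter less
than $\rho$, and hence lies both in the annulus and in the interior of $B$. On
$S_\rho$, therefore, $B$ is not the circumdisc of a Delaunay triangle,
whatever the configuration in $\Delta$.

Consequently, for $\bo\in S_\rho$, the energy
$H_\Delta(\bzeta\cup\bo_{\Delta^c})$ is finite and depends only on the
particles of norm at most $5\rho$. Thus every $\bo\in S_\rho$ is admissible,
and $\one_{S_\rho}\gamma_\Delta f$ is bounded and local whenever $f$ is. For
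such $f$, we use \eqref{limit} to pass to the limit in
$P_n(\one_{S_\rho}f)=P_n(\one_{S_\rho}\gamma_\Delta f)$ and obtain
\[
P(\one_{S_\rho}f)=P(\one_{S_\rho}\gamma_\Delta f).
\]
Now let $\rho\to\infty$. By \eqref{shield}, $P$-almost every configuration is
admissible and $P(f)=P(\gamma_\Delta f)$. The monotone class theorem extends
this identity to all bounded measurable $f$. Hence $P$ is a Gibbs measure.

\subsection{Distinct phases}
The event $A_1$ is local, so Proposition~\ref{P:order} and \eqref{limit} give
$P(A_1)\ge3/4$. For $t=1,\dots,q$, let $P^{(t)}$ be the image of $P$ under the
exchange of the marks $1$ and $t$. The Hamiltonians and $\bPi$ are invariant
under this exchange, so $P^{(t)}$ is a translation-invariant Gibbs measure,
and $P^{(t)}(A_t)\ge3/4$. Since $A_1,\dots,A_q$ are disjoint, the measures
$P^{(1)},\dots,P^{(q)}$ are distinct. This proves Theorem~\ref{T:main}.\qed

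\begin{thebibliography}{LWW01}

\bibitem[AE16]{AE16} S.~Adams and M.~Eyers,
\emph{Phase transitions in Delaunay Potts models},
J. Stat. Phys. \textbf{162} (2016), 162--185.

\bibitem[AE19]{AE19} S.~Adams and M.~Eyers,
\emph{The Widom--Rowlinson model on the Delaunay graph},
Electron. J. Probab. \textbf{24} (2019), no.~114, 1--41; arXiv:1705.07649.

\bibitem[AH21]{AH21} S.~Adams and S.~Horrigan,
\emph{Phase transition for Gibbs Delaunay tessellations with geometric
hardcore conditions}, arXiv:2104.05108 (2021).

\bibitem[BBD04]{BBD04} E.~Bertin, J.-M.~Billiot and R.~Drouilhet,
\emph{Phase transition in the nearest-neighbor continuum Potts model},
J. Stat. Phys. \textbf{114} (2004), 79--100.

\bibitem[CCK95]{CCK95} J.~T.~Chayes, L.~Chayes and R.~Koteck\'y,
\emph{The analysis of the Widom--Rowlinson model by stochastic geometric
methods}, Commun. Math. Phys. \textbf{172} (1995), 551--569.

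\bibitem[DDG12]{DDG12} D.~Dereudre, R.~Drouilhet and H.-O.~Georgii,
\emph{Existence of Gibbsian point processes with geometry-dependent
interactions}, Probab. Theory Related Fields \textbf{153} (2012), 643--670.

\bibitem[DFS90]{DFS90} D.~P.~Dobkin, S.~J.~Friedman and K.~J.~Supowit,
\emph{Delaunay graphs are almost as good as complete graphs},
Discrete Comput. Geom. \textbf{5} (1990), 399--407.

\bibitem[ES88]{ES88} R.~G.~Edwards and A.~D.~Sokal,
\emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation
and Monte Carlo algorithm}, Phys. Rev. D \textbf{38} (1988), 2009--2012.

\bibitem[GH96]{GH96} H.-O.~Georgii and O.~H\"aggstr\"om,
\emph{Phase transition in continuum Potts models},
Commun. Math. Phys. \textbf{181} (1996), 507--528.

\bibitem[Kes82]{Kes82} H.~Kesten,
\emph{Percolation Theory for Mathematicians}, Birkh\"auser, 1982.

\bibitem[LL72]{LL72} J.~L.~Lebowitz and E.~H.~Lieb,
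\emph{Phase transition in a continuum classical system with finite
interactions}, Phys. Lett. A \textbf{39} (1972), 98--100.

\bibitem[LWW01]{LWW01} X.-Y.~Li, P.-J.~Wan and Y.~Wang,
\emph{Power efficient and sparse spanner for wireless ad hoc networks},
Proc. 10th IEEE Int. Conf. on Computer Communications and Networks, 2001.

\bibitem[M94]{M94} J.~M{\o}ller,
\emph{Lectures on Random Voronoi Tessellations},
Lecture Notes in Statistics \textbf{87}, Springer, 1994.

\bibitem[Rue71]{Rue71} D.~Ruelle,
\emph{Existence of a phase transition in a continuous classical system},
Phys. Rev. Lett. \textbf{27} (1971), 1040--1041.

\bibitem[Ste97]{Ste97} J.~M.~Steele,
\emph{Probability Theory and Combinatorial Optimization}, SIAM, 1997.

\bibitem[WR70]{WR70} B.~Widom and J.~S.~Rowlinson,
\emph{New model for the study of liquid-vapor phase transitions},
J. Chem. Phys. \textbf{52} (1970), 1670--1684.

\end{thebibliography}
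\end{document}
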